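\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def \d {\delta}
\def \U {{\mathcal U}}
\def \Ld {{\mathcal L}_\d}
\def \SDCF {\operatorname{SDCF}}
\def \SDCFe {\operatorname{SDCF}_{p,\epsilon}}
\def \SDCFl {\operatorname{SDCF}_{p,\epsilon}^{\ell}}
\def \ord {\operatorname{ord}}
\def \tp {\operatorname{tp}}
\def \NN {{\mathbb N_0}}

\title[Separably differentially closed fields via embeddings]{Separably differentially closed fields\\ via an embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ino and Le\'on S\'anchez axiomatised the differential fields that are existentially closed in their separable extensions. They also found the completions of the resulting theory $\SDCF$ and established quantifier elimination, stability, and existence and uniqueness of prime models. We give simpler proofs of these results. All of them are derived from one embedding theorem, whose proof consists of a linear projection and a Jacobian determinant. The differential primitive element theorem, the differential basis theorem and the reduction theory of differential polynomials are not used.
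\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Separably closed fields are classified up to elementary equivalence by their characteristic and degree of imperfection \cite{Ershov67}, and they eliminate quantifiers once the $\lambda$-functions are named \cite{Delon88}. For differentially closed fields, axioms in a single variable were found by Blum \cite{Blum68} in characteristic zero and by Wood \cite{Wood74} in characteristic $p>0$. Stability in the latter case is due to Shelah \cite{Shelah73}. Ino and Le\'on S\'anchez \cite{ILS} joined these two lines of work through the following notion.

\begin{definition}
A differential field $(K,\d)$ is \emph{separably differentially closed} if it is existentially closed in each differential field extension $(L,\d)$ for which $L/K$ is separable.
\end{definition}

The purpose of this paper is to reprove the three main theorems of \cite{ILS}, in full, by a shorter route. The first holds in any characteristic. Its terminology is recalled in Sections~\ref{prelim} and~\ref{chars}.

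\medskip

\noindent {\bf Theorem A.} {\it For a differential field $(K,\d)$, these conditions are equivalent.
\begin{itemize}
\item[(i)] $K$ is separably differentially closed.
\item[(ii)] The system $f(x)=0\land g(x)\neq0$ is solvable in $K$ whenever $f,g\in K\{x\}$ are nonzero, $s_f\neq 0$ and $\ord g<\ord f$.
\item[(iii)] $K$ is existentially closed in each differential field extension that is both separable and differentially algebraic.
\item[(iv)] $K$ is constrainedly closed.
\item[(v)] If $P$ is a separable prime differential ideal of $K\{x_1,\dots,x_n\}$ and $g\notin P$, then $P$ has a zero in $K^n$ at which $g$ does not vanish.
\item[(vi)] Suppose that $V$ and $W\subseteq\tau V$ are $K$-irreducible affine varieties, and that $W$ and the projection $W\to V$ are separable. For all nonempty $K$-open sets $O_V\subseteq V$ and $O_W\subseteq W$, some $a\in O_V(K)$ satisfies $(a,\d a)\in O_W$.
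\end{itemize}}

\medskip

We write $\SDCF$ for the theory of differential fields satisfying the first-order scheme (ii). Its extension $\SDCFe$ says that the characteristic is $p>0$ and that the field of constants $C_K$ has degree $p^\epsilon$ over $K^p$. Here $\epsilon\in\NN\cup\{\infty\}$. Naming the differential $\lambda$-functions gives the theory $\SDCFl$.

\medskip

\noindent {\bf Theorem B.} {\it Each of the theories $\SDCFe$ is consistent and complete.}

\medskip

\noindent {\bf Theorem C.} {\it Each of the theories $\SDCFl$ eliminates quantifiers and is stable but not superstable. Over any set of parameters it has a prime model, unique up to isomorphism over that set.}

\medskip

The central implication is (ii)$\Rightarrow$(i). In \cite{ILS} a solution of a given system is first specialised to a constrained tuple. Kolchin's theorem on separating differential transcendence bases shows that this tuple is differentially algebraic, and Seidenberg's primitive element theorem \cite{Seiden52} replaces it by a single element. That element is then handled by a classification of the separable prime differential ideals of $K\{x\}$. For Theorems B and C, further results from \cite{Kolbook} on amalgamation and on constants are used, and finite and infinite $\epsilon$ are treated separately.

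The closest later work is that of Le\'on S\'anchez and Tressl \cite[\S2]{LST}, who obtain one-variable axioms for the larger class of differentially large fields. They avoid constrained tuples by changing the derivation. Their proof uses Kolchin's basis theorem, the primitive element theorem and the classification from \cite{ILS}. Wood's proof, and Gogolok's analogue for derivations of the Frobenius map \cite{Gogo}, also go through a primitive element theorem.

We prove instead that if $\U\models\SDCF$ is saturated, then every small separable extension of a small differential subfield of $\U$ embeds into $\U$ over that subfield (Theorem~\ref{embed}). There are three steps.
\begin{enumerate}
\item Composing $\d$ with a linear projection reduces the problem to an extension that is finitely generated as a field.
\item After adjoining differential indeterminates, a Jacobian determinant yields a separating transcendence basis of the form $y,\d y,\dots,\d^{n-1}y$.
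\item Scheme (ii) applies directly to the minimal polynomial of $\d^ny$ over this basis. The rest of the field is separably algebraic, so it embeds too.
\end{enumerate}
The implication (ii)$\Rightarrow$(i) is immediate from this theorem. Since the base field is arbitrary, the theorem also takes the place of amalgamation. One back-and-forth argument then gives completeness and quantifier elimination for all $\epsilon$, and a compactness argument gives the control of constants needed for prime models. We quote only textbook field theory and commutative algebra, general model theory, and the Cherlin--Shelah theorem on superstable fields.

Several ideas are borrowed. That one should change the derivation is taken from \cite{LST}; the projection with which we do so is ordinary linear algebra. Linear combinations with differential indeterminates as coefficients come from the proofs of the primitive element theorem \cite{Seiden52,Kolbook}. Step (2) is in essence the cyclic vector lemma (see \cite{CK}) for the module of K\"ahler differentials. The back-and-forth is patterned on the one for separably closed fields. Other debts are recorded where they occur.

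\medskip

\noindent {\bf Conventions.} Tuples are finite. Embeddings of differential fields commute with $\d$ unless they are called field embeddings.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic preliminaries}
An extension $L/K$ is \emph{separable} if the characteristic is zero, or if it is $p>0$ and $K$ and $L^p$ are linearly disjoint over $K^p$. Separability is preserved in towers and in unions of chains, and it passes from $L/K$ to $F/K$ for intermediate fields $F$. Elementary extensions are separable. The following can be found in \cite[VIII, \S\S3--5]{Lang}.

\begin{fact}\label{fields} \
\begin{enumerate}
\item A finitely generated extension is separable if and only if it has a separating transcendence basis.
\item Let $b_1,\dots,b_n$ be a separating transcendence basis of $L/K$, and let $F\supseteq L$ be a field. A derivation $K\to F$ has exactly one extension to a derivation $L\to F$ with prescribed values at the $b_i$.
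\item A finitely generated extension $L/K$ is separably algebraic if the only derivation of $L$ vanishing on $K$ is zero.
\item Let $k\subseteq K$ and $k\subseteq F\subseteq L$ be subfields of a field. Then $K$ and $L$ are linearly disjoint over $k$ if and only if $K$ and $F$ are linearly disjoint over $k$, and $KF$ and $L$ are linearly disjoint over $F$.
\end{enumerate}
\end{fact}

In characteristic $p>0$, the \emph{$p$-monomials} in a set $A\subseteq K$ are the monomials in $A$ with all exponents below $p$. The set $A$ is \emph{$p$-independent in $K$} if they are linearly independent over $K^p$. This is independence for the pregeometry $A\mapsto K^p(A)$, whose bases are the \emph{$p$-bases} of $K$. Thus $L/K$ is separable if and only if some (equivalently, every) $p$-basis of $K$ is $p$-independent in $L$.

\subsection{Differential algebraic preliminaries}
We write $K\{x\}$ for the ring of differential polynomials. The differential ring and the differential field generated by a tuple $a$ over $K$ are $K\{a\}$ and $K\langle a\rangle$. For $f$ of order $n\geq0$ in one variable, the \emph{separant} $s_f$ is the partial derivative of $f$ with respect to $\d^nx$. Nonzero elements of $K$ have order $-1$. In particular, the order zero instances of (ii) say that a model of $\SDCF$ is separably closed.

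A prime differential ideal is \emph{separable} if the fraction field of the quotient is separable over $K$. A tuple $a'$ is a \emph{differential specialisation} of $a$ over $K$ if it is a zero of every differential polynomial over $K$ vanishing at $a$. The specialisation is \emph{generic} if the converse holds too.

\begin{lemma}\label{generic}
For $f,g$ as in {\rm(ii)} and $n=\ord f$, the system $f=0\land g\neq0$ has a solution $a$ such that $K\langle a\rangle=K(a,\dots,\d^na)$ is separable over $K$.
\end{lemma}
\begin{proof}
Take $a_0,\dots,a_{n-1}$ algebraically independent over $K$. The polynomial $f(a_0,\dots,a_{n-1},X)$ has nonzero derivative, and hence so does one of its irreducible factors over $K(a_0,\dots,a_{n-1})$. Let $a_n$ be a root of that factor. By Fact~\ref{fields}(2), $\d$ extends to $K(a_0,\dots,a_n)$ with $\d a_j=a_{j+1}$ for $j<n$. Put $a=a_0$.
\end{proof}

\subsection{Model-theoretic preliminaries}
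The language $\Ld$ consists of $0,1,+,-,\cdot,{}^{-1}$ and $\d$. When we work in a $\kappa$-saturated structure, $\kappa$ is uncountable and \emph{small} means of cardinality less than $\kappa$.

A model containing a set $S$ is \emph{constructible} over $S$ if it can be well-ordered so that each element has isolated type over $S$ and its predecessors. We use the following theorem of Shelah \cite{Shelah79}; see also \cite[\S5.3 and Chapter 9]{TZ}.

\begin{fact}\label{primefact}
In a countable complete stable theory, a model constructible over $S$ is prime over $S$, and every prime model over $S$ is isomorphic to it over $S$.
\end{fact}

\section{On embeddings of separable extensions}\label{embeddings}

Fix a $\kappa$-saturated model $\U$ of $\SDCF$, of any characteristic. This section is devoted to the following theorem.

\begin{theorem}\label{embed}
Let $L/E$ be a separable extension of small differential fields. Every embedding $E\to\U$ extends to an embedding $L\to\U$.
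\end{theorem}

In characteristic $p$ one cannot simply adjoin given generators one at a time, because separability may be lost. For instance, if $L=\mathbb F_p(a,b)$ is a rational function field with $\d a=b^p$ and $\d b=a^p$, then $L$ is inseparable over both $\mathbb F_p\langle a\rangle$ and $\mathbb F_p\langle b\rangle$. We begin with two kinds of extension to which the axioms apply directly.

\begin{lemma}\label{onestep}
Let $E$ be a small differential subfield of $\U$. A differential field extension $F$ of $E$ embeds into $\U$ over $E$ in each of these cases:
\begin{enumerate}
\item $F=E\langle y\rangle$, where $y$ is differentially transcendental over $E$;
\item $y,\d y,\dots,\d^{n-1}y$ is a separating transcendence basis of $F/E$, for some $y\in F$ and $n\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply (ii) with $f=\d^Nx$ for large $N$. It shows that any finitely many nonzero elements of $E\{x\}$ are simultaneously nonzero at some point of $\U$. By saturation, $\U$ has an element that is differentially transcendental over $E$.

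(2) The minimal polynomial of $\d^ny$ over $E(y,\dots,\d^{n-1}y)$ is separable. Clearing its denominators gives $f\in E\{x\}$ of order $n$ with $s_f\neq0$. By (ii) and saturation, $f$ has a zero $u\in\U$ with $u,\dots,\d^{n-1}u$ algebraically independent over $E$. So there is a field embedding over $E$
$$\sigma\colon E(y,\dots,\d^ny)\to\U,\qquad \d^jy\mapsto\d^ju\quad(0\leq j\leq n).$$
As $\U$ is separably closed, $\sigma$ extends to a field embedding of $F$. The derivations $\sigma\d\sigma^{-1}$ and $\d$, from $\sigma(F)$ to $\U$, agree on $E$ and on the separating transcendence basis $u,\dots,\d^{n-1}u$. They are equal by Fact~\ref{fields}(2).
\end{proof}

The next lemma reduces finitely generated extensions to these two cases.

\begin{lemma}\label{jacobian}
Let $L/E$ be a differential field extension that is finitely generated as a field extension, with separating transcendence basis $b_1,\dots,b_n$. Let $t=(t_1,\dots,t_n)$ be differential indeterminates over $L$, and put
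$$y=t_1b_1+\dots+t_nb_n.$$
Then $y,\d y,\dots,\d^{n-1}y$ is a separating transcendence basis of $L\langle t\rangle/E\langle t\rangle$.
\end{lemma}
\begin{proof}
The $b_i$ also form a separating transcendence basis of $L\langle t\rangle/E\langle t\rangle$. Let $D_i$ be the derivation $\partial/\partial b_i$ of $L/E$, extended to $L\langle t\rangle$ so as to vanish on $E\langle t\rangle$. For $1\leq i\leq n$ and $0\leq j<n$, the Leibniz rule gives
$$J_{ij}:=D_i(\d^jy)=\d^jt_i+\sum_{k<j}\sum_{h=1}^n\binom jk D_i(\d^{j-k}b_h)\,\d^kt_h .$$
Thus $J_{ij}$ is the indeterminate $\d^jt_i$ plus an $L$-linear combination of indeterminates of lower order. Working through $j=0,1,\dots,n-1$, we can give the $\d^jt_i$ values in $L$ that turn $J$ into the identity matrix. Hence $\det J\neq0$.

Let $D$ be a derivation of $L\langle t\rangle$ vanishing on $F=E\langle t\rangle(y,\dots,\d^{n-1}y)$. Then $D=\sum_iD(b_i)D_i$ by Fact~\ref{fields}(2), so $\sum_iD(b_i)J_{ij}=0$ for all $j$, and therefore $D=0$. By Fact~\ref{fields}(3), $L\langle t\rangle/F$ is separably algebraic. The transcendence degree of $L\langle t\rangle/E\langle t\rangle$ is $n$, so the lemma follows.
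\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Identify $E$ with its image in $\U$. Suppose first that $L/E$ is finitely generated as a field extension, and take $t$ as in Lemma~\ref{jacobian}. Embed $E\langle t\rangle$ by $n$ applications of Lemma~\ref{onestep}(1). Extend the embedding to $L\langle t\rangle$ by Lemma~\ref{onestep}(2), and restrict it to $L$.

In general, an embedding $L\to\U$ over $E$ is a solution $(x_u)_{u\in L}$ in $\U$ of
$$x_e=e,\qquad x_{u+v}=x_u+x_v,\qquad x_{uv}=x_ux_v,\qquad x_{\d u}=\d x_u\qquad(e\in E,\ u,v\in L).$$
By saturation it suffices to solve finitely many of these equations. Let $M\subseteq L$ be the field generated over $E$ by the subscripts occurring in them. Choose an $M$-linear map $\pi\colon L\to M$ that is the identity on $M$, and put
$$\partial=\pi\circ\d|_M .$$
By $M$-linearity of $\pi$, this is a derivation of $M$. Moreover $\partial u=\d u$ whenever $u$ and $\d u$ both lie in $M$. So $(M,\partial)$ is a differential extension of $(E,\d)$ in which $x_u=u$ solves the chosen equations. As $M/E$ is finitely generated and separable, the first case embeds $(M,\partial)$ into $\U$ over $E$.
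\end{proof}

\section{Characterisations of separably differentially closed fields}\label{chars}

In this section we prove Theorem A, starting with the axiomatisation. The characteristic is still arbitrary.

\begin{theorem}\label{axioms}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii) is trivial. (iii)$\Rightarrow$(ii) follows from Lemma~\ref{generic}, since an extension of finite transcendence degree is differentially algebraic.

For (ii)$\Rightarrow$(i), let $L/K$ be a separable differential extension. By Theorem~\ref{embed}, $L$ embeds over $K$ into an $|L|^+$-saturated elementary extension of $K$. Hence $K$ is existentially closed in $L$.
\end{proof}

We turn to (iv) and (v). A tuple $a$ is \emph{constrained} over $K$, with \emph{constraint} $g$, if $K\langle a\rangle/K$ is separable, $g(a)\neq0$, and every differential specialisation $a'$ of $a$ with $K\langle a'\rangle/K$ separable and $g(a')\neq0$ is generic. The field $K$ is \emph{constrainedly closed} if it contains every tuple constrained over it.

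\begin{lemma}\label{constrained}
For $f,g$ as in {\rm(ii)}, the system $f=0\land g\neq0$ has a solution that is constrained over $K$.
\end{lemma}
\begin{proof}
Among the solutions $a$ with $K\langle a\rangle/K$ separable, choose one for which this extension has least transcendence degree. The degree is finite by Lemma~\ref{generic}. A specialisation $a'$ as in the definition is another such solution. So the surjection $K\{a\}\to K\{a'\}$ does not lower the transcendence degree. A proper quotient of a $K$-domain of finite transcendence degree by a prime ideal has smaller transcendence degree. Hence the surjection is injective.
\end{proof}

Condition (v) involves infinitely many equations, so we need a finiteness statement. The following one is a weak form of known structure theorems \cite{Kolbook,Ng}, and it has a direct proof.

\begin{lemma}\label{finite}
Suppose that $a$ is a tuple with $L=K\langle a\rangle$ separable over $K$, and that $g(a)\neq0$. There is an existential $\Ld(K)$-formula $\phi(x)$, true of $a$ in $L$, such that every realisation $a'$ of $\phi$ in a differential extension of $K$ is a differential specialisation of $a$ with $g(a')\neq0$.
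\end{lemma}
\begin{proof}
Let $b=(b_1,\dots,b_m)$ be a shortest subtuple of $a$ such that $L$ is finitely generated as a field over $K\langle b\rangle$. We claim that $b$ is differentially independent over $K$.

If not, take a nonzero $Q\in K\{y_1,\dots,y_m\}$ of least total degree with $Q(b)=0$. Some partial derivative of $Q$ is nonzero. Otherwise the characteristic is $p$ and $Q$ is a $K$-linear combination of $p$-th powers of monomials. By separability the values of these monomials at $b$ would then be linearly dependent over $K$, giving a relation of smaller degree. So we may assume that $s=\partial Q/\partial(\d^ky_1)\neq0$, with $k$ maximal, and $s(b)\neq0$ by minimality of the degree.

The derivatives of $y_1$ of order above $k$ occur in $Q$ only through their $p$-th powers (in characteristic zero, not at all). Let $F$ be the field generated over $K\langle b_2,\dots,b_m\rangle$ by $b_1,\dots,\d^kb_1$ and the values at $b$ of these finitely many $p$-th powers, which are constants. Then $s(b)\in F$, and applying $\d$ to $Q(b)=0$ gives $s(b)\,\d^{k+1}b_1\in F$. So $F$ is closed under $\d$, that is, $F=K\langle b\rangle$. Thus $b_1$ could have been omitted from $b$, and the claim is proved.

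Now choose a tuple $c$ that begins with $a$, includes $1/g(a)$, and generates $L$ as a field over $K\langle b\rangle$. Append to $c$ the inverse of a common denominator in $K\{b\}[c]$ of the $\d c_i$. The ring $R=K\{b\}[c]$ is then closed under $\d$, say $\d c_i=q_i(b,c)$ with $q_i\in K\{y\}[z]$.

Let $I$ be the kernel of $K\{y\}[z]\to R$, and let $I_r$ be the ideal generated by $I\cap K[y,\dots,\d^ry,z]$. Each $I_r$ is finitely generated and prime, and $I_r\cap K\{y\}=0$ by the claim. Such primes correspond to the primes of the Noetherian ring $K\langle y\rangle[z]$. So the chain $(I_r)$ is eventually constant, and $I=(h_1,\dots,h_e)$ is finitely generated. Let $\phi(x)$ say that there are $y,z$, with $z$ beginning with $x$, such that
$$h_j(y,z)=0\quad\text{and}\quad\d z_i=q_i(y,z)\qquad\text{for all }i,j.$$
Witnesses for $\phi(a')$ define a $K$-algebra homomorphism on $R$ sending $a$ to $a'$. It commutes with $\d$ on the generators of $R$, and hence everywhere. As $g(a)$ is a unit of $R$, we have $g(a')\neq0$.
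\end{proof}

For (vi), recall that the prolongation $\tau V$ of an affine $K$-variety $V$ is defined by
$$h(x)=0,\qquad h^\d(x)+\sum_i\frac{\partial h}{\partial x_i}(x)\,y_i=0\qquad(h\in I(V)),$$
where $h^\d$ results from applying $\d$ to the coefficients of $h$. The variety $W$ is \emph{separable} if $K(W)/K$ is. The projection $W\to V$ is \emph{separable} if it is dominant and $K(W)/K(V)$ is separable. The two implications involving (vi) below are the usual ones, as in \cite{PiPi98,ILS}.

\begin{proof}[Proof of Theorem A]
In view of Theorem~\ref{axioms}, the following implications suffice.

(i)$\Rightarrow$(v). Apply Lemma~\ref{finite} to the image $a$ of $(x_1,\dots,x_n)$ in the quotient by $P$. By (i), $\phi$ is realised in $K$.

(v)$\Rightarrow$(iv). Let $a$ have constraint $g$. By (v), it has a differential specialisation $a'$ in $K$ with $g(a')\neq0$. This specialisation is generic, so $a=a'$.

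(iv)$\Rightarrow$(ii). This follows from Lemma~\ref{constrained}.

(i)$\Rightarrow$(vi). Let $(a,b)$ be a generic point of $W$ over $K$, so that $a$ is generic in $V$. The equations of $\tau V$ say that $\d$ extends to a derivation $K(a)\to K(a,b)$ with $\d a=b$. By Fact~\ref{fields}(1,2), it extends further to $K(a,b)$. In this separable extension of $K$ we have $a\in O_V$ and $(a,\d a)\in O_W$, and (i) applies.

(vi)$\Rightarrow$(ii). Take $a$ from Lemma~\ref{generic} and put $c=(a,\dots,\d^na)$. Let $V$ and $W$ be the loci over $K$ of $c$ and $(c,\d c)$. Then $W\subseteq\tau V$, and both function fields equal $K\langle a\rangle$. Apply (vi) to $O_V=V\cap\{g\neq0\}$ and $O_W=W$, obtaining $(b_0,\dots,b_n)\in K^{n+1}$. The equations of $W$ force $\d b_j=b_{j+1}$ for $j<n$. Hence $f(b_0)=0$ and $g(b_0)\neq0$.
\end{proof}

\section{The completions of $\SDCF_p$}\label{completions}

From here on the characteristic is $p>0$.

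\subsection{Differential $p$-bases}
A \emph{differential $p$-basis} of $K$ is a $p$-independent set $A\subseteq C_K$ with $C_K=K^p(A)$. Every $p$-independent set of constants extends to one. Its size $\epsilon(K)\in\NN\cup\{\infty\}$ satisfies $[C_K:K^p]=p^{\epsilon(K)}$. The first lemma is Kolchin's \cite[II, \S\S1--2]{Kolbook}.

\begin{lemma}\label{criterion}
Let $L/K$ be a differential field extension and $A$ a differential $p$-basis of $K$. Then $K$ and $C_L$ are linearly disjoint over $C_K$. Moreover, $L/K$ is separable if and only if $A$ is $p$-independent in $L$.
\end{lemma}
\begin{proof}
Suppose that $\sum k_ic_i=0$ is a shortest nontrivial $K$-linear relation among $C_K$-independent elements of $C_L$, with $k_1=1$. Its derivative is shorter and hence trivial. So all $k_i$ lie in $C_K$, which is absurd.

In particular, $K$ and $L^pC_K\subseteq C_L$ are linearly disjoint over $C_K$. By Fact~\ref{fields}(4), $L/K$ is therefore separable exactly when $C_K$ and $L^p$ are linearly disjoint over $K^p$. This means that the $p$-monomials in $A$ remain independent over $L^p$.
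\end{proof}

\begin{lemma}\label{adjoin}
With $K,L,A$ as above, let $B\subseteq C_L\setminus A$ be such that $A\cup B$ is $p$-independent in $L$. Then $B$ is algebraically independent over $K$, the set $A\cup B$ is a differential $p$-basis of $K(B)$, and $L/K(B)$ is separable.
\end{lemma}
\begin{proof}
Suppose that $Q(b)=0$, where $b$ is a tuple of distinct elements of $B$ and $Q\in K[X]$ is nonzero of least degree. By linear disjointness of $K$ and $C_L$, we may take $Q$ over $C_K=K^p(A)$. Then $Q=\sum_m Q_m^p\,m$, where $Q_m\in K[X]$ and $m$ ranges over the $p$-monomials in $A$ and $X$. By $p$-independence, every $Q_m(b)$ is zero. This contradicts the minimality of the degree.

By Lemma~\ref{criterion} and Fact~\ref{fields}(4), $K(B)$ and $C_L$ are linearly disjoint over $C_K(B)$. Hence
$$C_{K(B)}=K(B)\cap C_L=C_K(B)=K(B)^p(A\cup B).$$
So $A\cup B$ is a differential $p$-basis of $K(B)$, and Lemma~\ref{criterion} gives separability.
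\end{proof}

\subsection{Elementary maps}
Call a differential subfield $E$ of a differential field $M$ \emph{good} (in $M$) if $M/E$ is separable.

\begin{theorem}\label{elementary}
Let $M,N\models\SDCFe$. Every isomorphism from a good subfield of $M$ onto a good subfield of $N$ is a partial elementary map.
\end{theorem}
\begin{proof}
Passing to elementary extensions, we may assume that $M$ and $N$ are $\kappa$-saturated and that the given subfields are small. We show that the isomorphisms $\sigma\colon E\to E'$ between small good subfields form a back-and-forth system. By symmetry, it is enough to extend $\sigma$ to any small $L\preceq M$ containing $E$, so that the image is good.

Extend a differential $p$-basis $A$ of $E$ to a differential $p$-basis $A\sqcup B$ of $L$. Likewise extend $\sigma(A)$ to a differential $p$-basis of $N$. If $\epsilon$ is finite, both extended bases have $\epsilon$ elements. Otherwise the second has at least $\kappa$ elements, by saturation. In both cases there is $B'\subseteq C_N$ with $|B'|=|B|$ and $\sigma(A)\sqcup B'$ $p$-independent in $N$.

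By Lemma~\ref{adjoin}, $\sigma$ extends to an isomorphism $E(B)\to E'(B')$ mapping $B$ onto $B'$, and $L/E(B)$ is separable. Theorem~\ref{embed} extends it further to an embedding $L\to N$. The image has differential $p$-basis $\sigma(A)\cup B'$, so it is good by Lemma~\ref{criterion}.
\end{proof}

\subsection{Constrained extensions}
It remains to produce a model for each $\epsilon$. In the next two statements, $\U$ is a $\kappa$-saturated model of $\SDCF$ and $E$ is a small good subfield with differential $p$-basis $A$. The assertion about constants in the lemma goes back to Kolchin \cite[III, \S10]{Kolbook}. Here it follows from Theorem~\ref{embed} by compactness.

\begin{lemma}\label{isolated}
Let $a\in\U$ be constrained over $E$. Then $F=E\langle a\rangle$ is good, $A$ is a differential $p$-basis of $F$, and $\tp(a/E)$ is isolated.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{finite} to $a$ and a constraint for it, obtaining $\phi$. Since $\U/E$ is separable, each realisation of $\phi$ in $\U$ is a generic specialisation of $a$. So $\phi$ defines in $\U$ the set of all $\sigma(a)$, where $\sigma$ ranges over the embeddings $F\to\U$ over $E$.

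Suppose there is $c\in C_F\setminus F^p(A)$. As $c$ is a differential rational function of $a$ over $E$, the set $X$ of all $\sigma(c)$ is also definable. By Lemma~\ref{adjoin}, $c$ is transcendental over $E$ and $F/E(c)$ is separable. Theorem~\ref{embed} therefore shows that $X$ is exactly the set of constants of $\U$ transcendental over $E$. Then $C_\U\setminus X$ is definable and small. It is also infinite, because it contains the algebraic closure of $\mathbb F_p$. This contradicts saturation.

Thus $A$ is a differential $p$-basis of $F$, and so of every $\sigma(F)$. All these fields are good by Lemma~\ref{criterion}. By Theorem~\ref{elementary} every $\sigma$ is elementary, so $\phi$ isolates $\tp(a/E)$.
\end{proof}

We can now carry out the constrained construction of \cite[\S5.2]{ILS}.

\begin{proposition}\label{construction}
There is a good subfield $L\supseteq E$ of $\U$ that is a model of $\SDCF$, has differential $p$-basis $A$, and is constructible over $E$ with respect to types in $\U$.
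\end{proposition}
\begin{proof}
List the systems $f=0\land g\neq0$ over $E$ that occur in (ii), and treat them in turn. At each step Lemma~\ref{constrained} gives a solution $a$ constrained over the current field $F$, and by Theorem~\ref{embed} we may take $a\in\U$. Replace $F$ by $F\langle a\rangle$, and take unions at limit steps. Repeat the whole process $\omega$ times, each time with the systems over the field last obtained. The union $L$ satisfies (ii).

All these fields have cardinality at most $|E|+\aleph_0$. By Lemma~\ref{isolated} they are good with differential $p$-basis $A$, a property preserved at limit steps, and each $\tp(a/F)$ is isolated. Finally, the elements of $F\langle a\rangle$ are definable over $F\cup\{a\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E$ be a rational function field over $\mathbb F_p$ in $\epsilon$ variables (countably many if $\epsilon=\infty$), with the zero derivation. Then $\epsilon(E)=\epsilon$. A chain of applications of Lemma~\ref{generic} gives a model of $\SDCF$ separable over $E$. Proposition~\ref{construction}, applied in an $\aleph_1$-saturated elementary extension of it, gives a model of $\SDCFe$.

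The perfect field $\mathbb F_p$ is good in every model. By Theorem~\ref{elementary}, any two models of $\SDCFe$ are therefore elementarily equivalent.
\end{proof}

\section{Quantifier elimination, stability and prime models}

The three theorems of this section together give Theorem C. We first recall the language of $\SDCFl$ from \cite{ILS}. For each $n$, enumerate the $p$-monomials in $n$ variables as $m_i$, $i<p^n$. If $\bar a$ is a $p$-independent $n$-tuple of constants of $K$, each $b\in K^p(\bar a)$ can be written uniquely as
$$b=\sum_{i<p^n}\ell_{n,i}(\bar a;b)^p\,m_i(\bar a).$$
On all other arguments the \emph{differential $\lambda$-functions} $\ell_{n,i}$ are set to zero. For $\epsilon=\infty$, we add all the $\ell_{n,i}$ with $n\geq0$ to $\Ld$. For finite $\epsilon$, we add constant symbols $\bar a$ for a differential $p$-basis, together with the unary functions $\ell_i=\ell_{\epsilon,i}(\bar a;\cdot)$. The new functions are $\Ld$-definable, over $\bar a$ in the finite case.

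\subsection{Quantifier elimination}

\begin{theorem}\label{qe}
Substructures of models of $\SDCFl$ are good, and $\SDCFl$ eliminates quantifiers.
\end{theorem}
\begin{proof}
Let $E$ be a substructure of a model $M$. If $\epsilon$ is finite, closure under the $\ell_i$ makes $\bar a$ a differential $p$-basis of $E$, and it is $p$-independent in $M$. If $\epsilon=\infty$, suppose that a differential $p$-basis of $E$ is $p$-dependent in $M$. Take a minimal dependent subset $\{a_1,\dots,a_n,b\}$. Closure under the $\ell_{n,i}$ gives $b\in E^p(a_1,\dots,a_n)$, a contradiction. In both cases $E$ is good by Lemma~\ref{criterion}.

By Theorem~\ref{elementary}, every isomorphism between substructures of two models is elementary in $\Ld$. By definability of the new functions, it is elementary in the expanded language. This is equivalent to quantifier elimination.
\end{proof}

\subsection{Stability}
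As in \cite{ILS}, we count types by counting ideals. An ordinary $p$-basis of the ambient model supplies the countably generated good fields that are needed.

\begin{theorem}\label{stable}
The theory $\SDCFl$ is stable but not superstable.
\end{theorem}
\begin{proof}
Let $K$ be a model and let $M\succeq K$ realise all $1$-types over $K$. Extend a $p$-basis of $K$ to a $p$-basis $B$ of $M$. Each element of $M$ is a polynomial over $\mathbb F_p$ in finitely many elements of $B$ and finitely many $p$-th powers. So, closing off in $\omega$ steps, we can place any $a\in M$ in a countable differential subfield $D$ with $D=D^p(B\cap D)$. The compositum $F=KD$ satisfies $F=F^p(B\cap F)$. Thus $B\cap F$ is a $p$-basis of $F$ that is $p$-independent in $M$, and $F$ is good.

Enumerate $D$ as $(d_i)_{i<\omega}$ with $d_0=a$. By Theorem~\ref{elementary}, $\tp(a/K)$ is determined by the ideal of differential polynomials over $K$ vanishing at $(d_i)_{i<\omega}$. This ideal lies in a polynomial ring over $K$ in countably many variables, so it is countably generated by Hilbert's basis theorem. Hence there are at most $|K|^{\aleph_0}$ types over $K$, and the theory is stable.

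An infinite superstable field is algebraically closed \cite{CherShe80}. But $K$ contains a solution of $\d x=1$, and such a solution is not a $p$-th power.
\end{proof}

\subsection{Prime models}

\begin{theorem}
Over any subset $S$ of a model of $\SDCFl$ there is a prime model, and it is unique up to isomorphism over $S$.
\end{theorem}
\begin{proof}
Work in a $\kappa$-saturated model $\U$ in which $S$ is small. The substructure $E$ generated by $S$ consists of elements definable over $S$, and it is good by Theorem~\ref{qe}. Let $A$ be a differential $p$-basis of $E$. If $\epsilon$ is finite, then $\epsilon(E)=\epsilon$.

Suppose that $\epsilon=\infty$ and $A$ is finite. The conditions $\d x=0$ and $x\notin\U^p(A)$ are expressed by a consistent formula over $E$. By Lemma~\ref{adjoin}, each realisation $c$ is transcendental over $E$, and $E(c)$ is good with differential $p$-basis $A\cup\{c\}$. By Theorem~\ref{elementary}, the formula isolates a type. Adjoining such elements $\omega$ times, we reach a good field with an infinite differential $p$-basis.

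In all cases, then, we have a small good field $E'\supseteq E$ that is constructible over $S$ and has $\epsilon(E')=\epsilon$. Proposition~\ref{construction} extends it to a good subfield $L\models\SDCFe$ that is constructible over $S$. Theorem~\ref{elementary}, applied to the identity map of $L$, gives $L\preceq\U$. Now apply Theorem~\ref{stable} and Fact~\ref{primefact}.
\end{proof}

\end{document}
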